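\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\MI}{MI}
\DeclareMathOperator{\Poisson}{Poisson}
\DeclareMathOperator*{\argmin}{arg\,min}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\deq}{\triangleq}
\newcommand{\hf}{\widehat f}
\newcommand{\hg}{\widehat g}
\newcommand{\tg}{\widetilde g}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{Compressed Sensing with Poisson Noise:\\ Risk Bounds That Improve with the Number of Detectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A nonnegative signal with $m$ pixels and total intensity $I$ is observed through $N$ photon counters. In the oracle inequality of Willett and Raginsky, each nat in the description of the signal contributes a risk of order $N/I$. Later work lowered this to $1/I$ for sparse signals, which is optimal for dense sensing matrices. We show that a sparse, flux-preserving random matrix lowers it to $(\log m)/(NI)$. The new oracle inequality covers every signal and every penalty that obeys the Kraft inequality, and unusually bright pixels add only $O(1/I)$ to it. Lower bounds that hold for all nonnegative flux-preserving matrices then identify minimax rates for the joint choice of matrix and estimator. For instance, the high-intensity rate for $k$-sparse signals in the cosine basis is $k\log m/(NI)$, which is $N$ times smaller than the best earlier bound.
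\end{abstract}

\section{Introduction}

Compressed sensing recovers a structured signal from far fewer linear measurements than it has pixels \cite{CT,Don}. This is attractive in low-light imaging, where each detector is costly. An optical system, however, cannot subtract light or create it, and its output is a vector of counts. The appropriate model is
\begin{equation}\label{eq:model}
y\sim\Poisson(Af^*),
\end{equation}
where $f^*\in\reals^m_+$ has known total intensity $I$ and the counts are independent. The matrix $A\in\reals^{N\times m}$ must be {\em feasible}: its entries are nonnegative and its columns sum to at most one. Accuracy is measured by $R(f^*,f)\deq\|f^*-f\|_2^2/I^2$.

Willett and Raginsky \cite{WR} analyzed penalized maximum likelihood with a shifted Rademacher matrix (see also \cite{RWHM}). For candidates bounded away from zero and a penalty obeying the Kraft inequality, their bound has the form
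\begin{equation}\label{eq:old}
\E R(f^*,\hf)\le C_N\min_f\left[R(f^*,f)+\frac{2\pen(f)}{I}\right]+O\left(\frac{\log(m/N)}{N}\right),\qquad C_N\ge 20N.
\end{equation}
They suggested that a different matrix might avoid the growth with $N$.

For $k$-sparse signals, Jiang, Raskutti and Willett \cite{JRW} obtained the rate $k\log m/I$. For $\ell_q$ balls, Li and Raskutti \cite{LR} obtained $(\log m/I)^{1-q/2}$. Both papers give matching high-intensity lower bounds, but only for matrices whose entries are all of order $1/N$. Sparser matrices have been analyzed for signals that are sparse in the pixel basis. Expanders give bounds in $\ell_1$ \cite{Exp}. For Bernoulli matrices of density $\pi$, the weighted LASSO of Hunt et al.\ \cite{Hunt} has leading error term $(1+\pi k)\log m/I$ in the present normalization. Feasible matrices have also been optimized numerically \cite{Wang,MS}. A gain proportional to the number of outputs is known in communication-constrained distribution estimation \cite{BHO,AKLS,CKO}. In that setting each sample may pass through its own channel, so the total number of linear measurements is not limited to $N$.

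In this paper we construct a feasible random matrix and an estimator for which
\begin{equation}\label{eq:new}
\E R(f^*,\hf)\lesssim\min_{f:\,\pen(f)\le cN}\left[R(f^*,f)+\frac{\log m}{N}\cdot\frac{\pen(f)+\log m}{I}\right]+\frac{\beta}{I}
\end{equation}
whenever $C\log m\le N\le I$ and $I$ is at most polynomial in $m$. Here $\beta\le1$ is the fraction of the light carried by pixels brighter than about $I(\log m)/N$. The expectation is over both $A$ and $y$. The matrix does not depend on the candidates, and no lower bound on the intensities is needed.

For $k$-sparse signals in any basis, (\ref{eq:new}) gives the risk $(\beta+k\log^2m/N)/I$. This improves on $k\log m/I$ by a factor of order $k$ already when $N\asymp k\log m$. We also determine when the extra logarithm is needed. It disappears for the cosine basis. For the Haar basis and signals without bright pixels, its exact replacement is $\log m/\log(N/(k\log m))$.

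Our matrix is built from the CountSketch of Charikar, Chen and Farach-Colton \cite{CCF}, whose median decoding we also borrow. Such a sparse matrix need not act as a near-isometry on the candidates. We show instead that it separates any two signals in Hellinger distance, apart from a few exceptional pixels. Penalized likelihood, analyzed as in \cite{LB,WR}, is therefore accurate away from those pixels, and independent measurements repair the rest.

\section{Problem formulation}\label{sec:problem}

Assume $N\le m$. Let $\Delta$ be the probability simplex in $\reals^m$, and let $p\deq f^*/I\in\Delta$. We normalize the candidates in the same way. Thus $\Gamma\subset\Delta$ is a countable set, with a penalty satisfying
\begin{equation}\label{eq:kraft}
\sum_{g\in\Gamma}e^{-\pen(g)}\le1.
\end{equation}
Logarithms are natural. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide absolute constants unless stated otherwise.

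The design has two parameters, an integer $d\ge1$ and a real number $\ell\ge1$. The main case is $\ell=1$, $d\asymp\log m$; larger values of $\ell$ serve to sharpen the logarithmic factor. Set
\[
B\deq\left\lfloor\frac N{6d}\right\rfloor,\quad n\deq\frac I{3d},\quad \Lambda\deq d\ell,\quad \lambda\deq\frac1B+\frac\Lambda I,\quad \eta\deq\frac{e^{-\ell}}{100},\quad \kappa\deq2\log\frac1\eta\le12\ell .
\]
Call $x\in\Delta$ {\em admissible} if $\ell=1$ or $\|x\|_\infty\le\lambda/\ell$. In the main case every signal is admissible.

A {\em block of width $B$} consists of maps $h:\{1,\dots,m\}\to\{1,\dots,B\}$ and $\sigma:\{1,\dots,m\}\to\{\pm1\}$, all of whose values are independent and uniform. It has $2B$ detectors, indexed by $(b,\pm)$, and it sends pixel $j$ to detector $(h(j),\sigma(j))$. We call $h^{-1}(b)$ {\em bucket} $b$. For $x\in\reals^m$ write
\[
x^{b,\pm}\deq\sum_{j:\,h(j)=b,\ \sigma(j)=\pm1}x_j,\qquad x^b\deq x^{b,+}+x^{b,-},\qquad (Sx)_b\deq x^{b,+}-x^{b,-}.
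\]

The matrix $A$ stacks $2d+1$ independent blocks. Each of the first $2d$ has width $B$ and receives the fraction $1/(3d)$ of the light, so its counts $y_{b,\pm}$ have means $np^{b,\pm}$. The last has width $dB$ and receives the remaining third. This uses $6dB\le N$ detectors. Each column has $2d+1$ nonzero entries and sums to one, so $A$ is always feasible.

The estimator uses two absolute constants $c_0$ and $C_0$, which are chosen in the proof of Theorem~\ref{thm:main}. Let
\[
\Gamma_*\deq\{g\in\Gamma:\ \pen(g)+d\le c_0Ne^{-2\ell}\}.
\]
This set is finite by (\ref{eq:kraft}), and we assume that it is nonempty. There are three steps.
\begin{enumerate}
\item Add an independent $\Poisson(n\lambda)$ variable to each count in the first $d$ blocks, and call the result $y'$. Let $P_g$ be the product Poisson law with means $n(g^{b,\pm}+\lambda)$ in these blocks. Put
\[
\hg\deq\argmin_{g\in\Gamma_*}\big[-\log P_g(y')+3\pen(g)\big].
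\]
\item In each of the next $d$ blocks, form the residuals $z_b\deq(y_{b,+}-y_{b,-})/n-(S\hg)_b$. Let $Q$ be the $\lceil\eta B\rceil$th largest of the $|z_b|$. For each pixel $j$, soft-threshold $\sigma(j)z_{h(j)}$ at the level
\[
t_j\deq Q+\big(2\sqrt{\kappa\, y_{h(j),\sigma(j)}}+\kappa\big)/n .
\]
Let $\tg_j$ be $\hg_j$ plus a median of the $d$ thresholded values.
\item In the last block, form $z_b\deq3(y_{b,+}-y_{b,-})/I-(S\tg)_b$. Add $\sigma(j)z_{h(j)}$ to each coordinate $\tg_j$ that exceeds $C_0\lambda$. Take the Euclidean projection of the result onto $\Delta$, and multiply by $I$ to obtain $\hf$.
\end{enumerate}

\section{Properties of the sensing matrix $A$}\label{sec:A}

This section concerns a single block of width $B$, and uses only that $\lambda\ge1/B$. Fix $p,g\in\Delta$, and put $v\deq p-g$ and $u\deq p+g$. The squared Hellinger distance between the padded measurements is
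\[
H(p,g)\deq\sum_{b=1}^BH_b,\qquad H_b\deq\sum_{\pm}\Big(\sqrt{p^{b,\pm}+\lambda}-\sqrt{g^{b,\pm}+\lambda}\Big)^2 .
\]
We compare it with the pixelwise discrepancies
\[
a_j\deq\frac{v_j^2}{u_j+\lambda}.
\]
Let $T_s(p,g)$ be the sum of the $a_j$ after the $s$ largest are removed. Since $a_j\le|v_j|$, we have $T_s\le2$.

Put $D_b\deq|v^{b,+}|+|v^{b,-}|\ge|(Sv)_b|$. The inequality $(\sqrt x-\sqrt{x'})^2\ge(x-x')^2/(2x+2x')$ and Cauchy--Schwarz give $H_b\ge D_b^2/(2u^b+8\lambda)$. Also $u^b\le2p^b+D_b$. Hence
\begin{equation}\label{eq:Hb}
H_b\ge\frac{(Sv)_b^2}{2(u^b+4\lambda)}\qquad\text{and}\qquad H_b\ge\frac{(Sv)_b^2}{2(2p^b+4\lambda+|(Sv)_b|)}.
\end{equation}

The first theorem says that a discrepancy spread over many pixels is very unlikely to be lost.

\begin{thm}\label{thm:spread}
There is an absolute constant $c_1>0$ with the following property. Let $0<t\le B$, and let $0\le w_j\le a_j$ be weights with $\sum_jw_j=M>0$ and $\max_jw_j\le M/t$. Then
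\[
\prob\big[H(p,g)<c_1M\big]\le2e^{-c_1t}.
\]
\end{thm}

\begin{IEEEproof}
Put $\theta=M/t$. Reveal the buckets $b=1,\dots,\lceil B/2\rceil$ one at a time, with the signs of their pixels. Given the past, each unassigned pixel enters bucket $b$ independently, with probability $1/(B-b+1)\in[1/B,2/B]$.

Call a pixel in bucket $b$ {\em clean} if the other pixels in that bucket have total $u$ at most $16\lambda$ and total weight at most $8\theta$. These totals have conditional means at most $4/B\le4\lambda$ and $2M/B\le2\theta$. By Markov's inequality, a pixel that enters the bucket is clean with probability at least $1/2$. The total weight $Z_b$ of the clean pixels is at most $9\theta$.

Given the contents of the bucket, the Paley--Zygmund inequality shows that $(Sv)_b^2\ge\frac12\sum_{h(j)=b}v_j^2$ with probability at least $1/12$ over the signs. Let $X_b$ equal $Z_b$ on this event and zero otherwise. A clean pixel $j$ satisfies $u^b+4\lambda\le20(u_j+\lambda)$, so (\ref{eq:Hb}) gives $H_b\ge X_b/80$.

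Let $G_b$ be the event that the unassigned weight before step $b$ is at least $M/4$. On $G_b$ we have $\E[X_b\mid\text{past}]\ge M/(96B)$. Since $e^{-x}\le1-x/2$ on $[0,1]$, it follows that
\[
\E\big[e^{-X_b/(9\theta)}\mid\text{past}\big]\le e^{-t/(1728B)}\qquad\text{on }G_b.
\]
The events $G_b$ decrease to $G\deq G_{\lceil B/2\rceil}$. Iterating gives $\E[\mathbf 1_Ge^{-\sum_bX_b/(9\theta)}]\le e^{-t/3456}$, and so
\[
\prob\Big[G,\ \sum_bX_b\le M/768\Big]\le e^{-t/6912}.
\]
Finally, the pixels are unassigned before the last step independently, each with probability at least $1/2$. The Chernoff bound gives $\prob[G^c]\le e^{-t/16}$.
\end{IEEEproof}

Set $K\deq2\cdot10^5$. Call the block {\em balanced} if at most $\eta B$ buckets have $p^b>K\lambda$. This property does not depend on $g$.

\begin{thm}\label{thm:tail}
There is an absolute constant $c_2>0$ such that, for admissible $p,g$ and every integer $1\le s\le\eta^2B$,
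\[
\prob\big[\text{the block is balanced and }H(p,g)<c_2T_s(p,g)\big]\le2e^{-c_2s\ell}.
\]
\end{thm}

\begin{IEEEproof}
We may assume that $T\deq T_s(p,g)>0$. We have
\begin{equation}\label{eq:cap}
\sum_j\min(a_j,T/s)\ge T,
\end{equation}
because either $s$ of the terms equal $T/s$, or no term outside the $s$ largest is truncated. If $\ell=1$, apply Theorem~\ref{thm:spread} to these truncated weights with $t=s$.

Let $\ell>1$, so that $p_j\le\lambda$ and $|v_j|\le\lambda$ for all $j$. Put $\theta=T/(s\ell)$. If $\sum_j\min(a_j,\theta)\ge T/2$, apply Theorem~\ref{thm:spread} with $t=s\ell/2\le B$. Otherwise the set $U\deq\{j:a_j>\theta\}$ satisfies $|U|<s\ell/2$ and $\sum_{j\notin U}a_j<T/2$. By (\ref{eq:cap}), there are weights $0\le w_j\le\min(a_j,T/s)$ on $U$ with sum $T/2$. Each $j\in U$ has $\sqrt{\theta\lambda}\le|v_j|\le\lambda$. By (\ref{eq:Hb}), for $0\le x\le\lambda$,
\begin{equation}\label{eq:local}
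p^b\le(K+1)\lambda\ \text{ and }\ |(Sv)_b|\ge x\quad\Longrightarrow\quad H_b\gtrsim x^2/\lambda.
\end{equation}

Condition on the buckets and signs of the pixels outside $U$. Call a bucket {\em full} if these pixels give it $p$-mass above $K\lambda$. We may assume that at most $\eta B$ buckets are full, since otherwise the block is unbalanced. Call a bucket {\em loud} if it is not full and their contribution to $(Sv)_b$ has magnitude at least $\sqrt{\theta\lambda}/2$. If at least $s\ell$ buckets are loud, more than $s\ell/2$ of them receive no pixel of $U$. Then (\ref{eq:local}) gives $H\gtrsim s\ell\theta=T$.

Suppose that fewer than $s\ell$ buckets are loud. Insert the pixels of $U$ in order of increasing weight. Say that a pixel {\em fails} if its bucket is full, is loud, or already holds a pixel of $U$. Given the past, this has probability at most $\eta+3s\ell/(2B)\le2\eta$. Let $F$ be the total weight of the failed pixels. The numbers $sw_j/T$ lie in $[0,1]$ and sum to $s/2$, so $\E e^{xsF/T}\le\exp((e^x-1)\eta s)$ for $x\ge0$. Taking $e^x=1/(8\eta)$ gives
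\[
\prob[F\ge T/8]\le(8e\eta)^{s/8}\le e^{-s\ell/8}.
\]

Consider a pixel $j\in U$ that does not fail. If no later pixel joins it, its bucket has $|(Sv)_b|\ge|v_j|/2$, and (\ref{eq:local}) gives $H_b\gtrsim w_j$. Otherwise charge $j$ to the first pixel that joins it. That pixel fails, has weight at least $w_j$, and is charged only once. Hence $H\gtrsim T/2-2F$, which is at least $T/4$ when $F<T/8$.
\end{IEEEproof}

Three elementary facts will also be needed.
\begin{itemize}
\item For admissible $p,g$ and each bucket $b$,
\begin{equation}\label{eq:load}
\prob[u^b>K\lambda]\le\eta^2.
\end{equation}
For $\ell=1$ this is Markov's inequality. For $\ell>1$, the variable $\ell u^b/(2\lambda)$ is a sum of independent $[0,1]$-valued terms and has mean at most $\ell$. The probability is then at most $e^{2\ell-K\ell/2}\le\eta^2$. By Markov's inequality, (\ref{eq:load}) implies that a block is unbalanced with probability at most $\eta$.
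\item Two applications of $\log x\le x-1$ give
\begin{equation}\label{eq:kl}
(\sqrt\mu-\sqrt\nu)^2\le\KL\big(\Poisson(\mu)\,\|\,\Poisson(\nu)\big)\le(\mu-\nu)^2/\nu .
\end{equation}
\item Let $Y\sim\Poisson(\mu)$. By the Chernoff bound and (\ref{eq:kl}), with probability at least $1-2e^{-\kappa}=1-2\eta^2$,
\begin{equation}\label{eq:poi}
|\sqrt Y-\sqrt\mu|\le\sqrt\kappa,\qquad\text{and hence}\qquad|Y-\mu|\le2\sqrt{\kappa\min(Y,\mu)}+\kappa.
\end{equation}
\end{itemize}

\section{An oracle inequality for the expected risk}\label{sec:oracle}

The main result compares $\hf$ with the best trade-off between approximation error and description length in $\Gamma_*$. It assumes no sparsity. Bright pixels enter only through their total mass
\[
\beta\deq\sum_{j:\,p_j>\lambda}p_j\le1.
\]

\begin{thm}\label{thm:main}
Suppose that $p$ and all elements of $\Gamma_*$ are admissible, which is automatic when $\ell=1$. Then
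\begin{equation}\label{eq:main}
\E R(f^*,\hf)\lesssim\min_{g\in\Gamma_*}\left[\|p-g\|_2^2+\lambda\,\frac{\pen(g)+\Lambda}{I}\right]+\frac\beta I+me^{-\Lambda/2},
\end{equation}
where the expectation is over $A$, the counts and the padding.
\end{thm}

\noindent{\bf Remark 1.} Fix $\gamma\ge1$, let $I\le m^\gamma$, and take $\ell=1$ and $d=\lceil(2\gamma+4)\log m\rceil$. Then $\lambda\asymp(\log m)/\min(N,I)$, and the last term of (\ref{eq:main}) is at most $1/(NI)$. This gives (\ref{eq:new}), with constants depending on $\gamma$. For $I\ge N$, the risk is also $O((\log m)/N)$ however poorly $\Gamma_*$ approximates $p$, because $V\lesssim\lambda$ in (\ref{eq:V}) below. A term like the error floor in (\ref{eq:old}) thus becomes a ceiling.

\smallskip
\noindent{\bf Remark 2.} The bound (\ref{eq:old}) holds for a given signal outside an exponentially unlikely set of matrices. The bound (\ref{eq:main}) is an average over $A$. By Markov's inequality, $t$ times the bound holds conditionally on $A$ with probability at least $1-1/t$. Theorem~\ref{thm:minimax}(a) gives a case in which one fixed matrix serves a whole class of signals.

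\smallskip
\begin{IEEEproof}
We follow the three steps of the estimator. Put $\omega\deq\Lambda/I$, so that $\omega\le\lambda$ and $\kappa/n\le36\omega$.

{\em Step 1: accuracy outside a few pixels.} For $g\in\Gamma_*$ let
\[
s(g)\deq\left\lceil\frac4{c_2}\Big(2+\frac{\pen(g)}\Lambda\Big)\right\rceil\lesssim\frac{d+\pen(g)}d\le\frac{c_0Ne^{-2\ell}}d .
\]
Choose $c_0$ so small that $B\ge N/(12d)$ and $s(g)\le\eta^2B$. Let $\cH(g)$ be the sum of $H(p,g)$ over the first $d$ blocks.

More than half of these blocks are balanced, except with probability at most $2^d\eta^{d/2}\le e^{-\Lambda/2}$. Fix $g\in\Gamma_*$. By Theorem~\ref{thm:tail}, the probability that at least $d/4$ blocks are balanced and have $H(p,g)<c_2T_{s(g)}(p,g)$ is at most
\[
2^d\big(2e^{-c_2s(g)\ell}\big)^{d/4}\le e^{d-c_2s(g)\Lambda/4}\le e^{-\Lambda-\pen(g)}.
\]
Summing with (\ref{eq:kraft}), we obtain an event $\cE_1$ of probability at least $1-2e^{-\Lambda/2}$ on which
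\begin{equation}\label{eq:E1}
\cH(g)\ge(c_2d/4)\,T_{s(g)}(p,g)\qquad\text{for all }g\in\Gamma_*.
\end{equation}

Next we use the argument of Li and Barron \cite{LB}. Given $A$, a direct computation shows that $\E\sqrt{P_g(y')/P_p(y')}=e^{-n\cH(g)/2}$. Therefore
\[
\E\sum_{g\in\Gamma_*}e^{n\cH(g)/2-\pen(g)}\sqrt{P_g(y')/P_p(y')}\le1.
\]
Keep only the term $g=\hg$ and apply Jensen's inequality. By the definition of $\hg$, for every $g\in\Gamma_*$,
\begin{equation}\label{eq:LB}
\E\big[n\cH(\hg)+\pen(\hg)\mid A\big]\le\E\Big[\log\frac{P_p(y')}{P_{\hg}(y')}+3\pen(\hg)\Bigm|A\Big]\le\KL(P_p\|P_g)+3\pen(g).
\end{equation}
By (\ref{eq:kl}), each block contributes at most $(n/\lambda)\sum_{b,\pm}((p-g)^{b,\pm})^2$ to this divergence. The entries of $p-g$ sum to zero, so the sum of squares has mean $(1-\frac1{2B})\|p-g\|_2^2$. Hence $\E\KL(P_p\|P_g)\le I\|p-g\|_2^2/(3\lambda)$.

Write $s=s(\hg)$ and $T=T_s(p,\hg)$, and define
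\begin{equation}\label{eq:V}
V\deq\lambda(T+s\omega).
\end{equation}
On $\cE_1$ we have $V\lesssim(\lambda/I)(n\cH(\hg)+\pen(\hg)+\Lambda)$, by (\ref{eq:E1}). It follows that
\begin{equation}\label{eq:EV}
\E[V\mathbf 1_{\cE_1}]\lesssim\min_{g\in\Gamma_*}\left[\|p-g\|_2^2+\lambda\,\frac{\pen(g)+\Lambda}I\right].
\end{equation}

{\em Step 2: repairing the exceptional pixels.} Condition on Step 1. Define $v$, $u$ and $a_j$ as in Section~\ref{sec:A} with $g=\hg$, and let $J$ index the $s$ largest $a_j$. Consider one of the next $d$ blocks. We may write its counts as $y_{b,\pm}=Y^{b,\pm}$, where the $Y_j\sim\Poisson(np_j)$ are independent of one another and of the block. Then $z=S(Y/n-\hg)$.

Fix a pixel $j$, and let $z'$ be $z$ with the contribution of $j$ removed. Then
\begin{equation}\label{eq:decomp}
\sigma(j)z_{h(j)}-v_j=(Y_j/n-p_j)+\sigma(j)z'_{h(j)}.
\end{equation}
We bound the failure probabilities of four inequalities.
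\begin{enumerate}
\item[(i)] $|z'_{h(j)}|\le Q$ fails with probability at most $2\eta$. Indeed, fewer than $\lceil\eta B\rceil$ entries of $|z|$ exceed the $\lceil\eta B\rceil$th largest, and $z'$ differs from $z$ in one entry. So $Q$ is at least the $(\lceil\eta B\rceil+1)$th largest entry of $|z'|$. Now use that $h(j)$ is uniform and independent of $z'$, and that $\eta B\ge1$.
\item[(ii)] $|Y_j-np_j|\le2\sqrt{\kappa\,y_{h(j),\sigma(j)}}+\kappa$ fails with probability at most $2\eta^2$, by (\ref{eq:poi}) and $Y_j\le y_{h(j),\sigma(j)}$.
\item[(iii)] $\sqrt{y_{h(j),\sigma(j)}}\le\sqrt{n(p_j+K\lambda)}+\sqrt\kappa$ fails with probability at most $3\eta^2$. Here we apply (\ref{eq:load}) to the other pixels in bucket $h(j)$, and then (\ref{eq:poi}).
\item[(iv)] The inequality
\[
Q\le\tau\deq\sqrt{\frac{(K+1)\lambda T}{\eta^2B}}+4\sqrt{\frac{\kappa K\lambda}n}+\frac{2\kappa}n
\]
fails with probability at most $7\eta$. To see this, fix a bucket $b$. It meets $J$ with probability at most $s/B\le\eta^2$, and it has $u^b>K\lambda$ with probability at most $\eta^2$. The contribution to $(Sv)_b$ of the pixels $i\notin J$ with $u_i\le K\lambda$ has mean zero and variance at most $(K+1)\lambda T/B$. Its magnitude thus exceeds the first term of $\tau$ with probability at most $\eta^2$. One of the two counts $y_{b,\pm}$ violates (\ref{eq:poi}) with probability at most $4\eta^2$. Outside these events, $|z_b|\le\tau$. The expected number of buckets with $|z_b|>\tau$ is therefore at most $7\eta^2B$, and Markov's inequality applies.
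\end{enumerate}

All four hold with probability at least $1-10\eta$. By (i) and (ii), the quantity (\ref{eq:decomp}) then has magnitude at most $t_j$. The soft-thresholded value is consequently within $\min(|v_j|,2t_j)$ of $v_j$. By (iii) and (iv), $t_j^2\lesssim\lambda T/(\eta^2B)+\omega(p_j+\lambda)$.

These conclusions fail in at least half of the $d$ blocks with probability at most $2^d(10\eta)^{d/2}\le e^{-\Lambda/2}$. Put $\delta_j\deq|\tg_j-p_j|$. A union bound gives an event $\cE_2$ of probability at least $1-me^{-\Lambda/2}$ on which, for all $j$,
\begin{equation}\label{eq:delta}
\delta_j\le|v_j|\qquad\text{and}\qquad\delta_j^2\lesssim\frac{\lambda T}{\eta^2B}+\omega(p_j+\lambda).
\end{equation}

Assume $\cE_2$. Then $\delta_j^2\lesssim\lambda(p_j+\lambda)$. For $\ell=1$ this holds because $\eta$ is a constant, $T\le2$ and $1/B\le\lambda$. For $\ell>1$ it holds because $|v_j|\le\lambda$. We may therefore choose $C_0$ so that $p_j\le\lambda$ implies $\tg_j\le C_0\lambda$. The set $D\deq\{j:\tg_j>C_0\lambda\}$ then has $p$-mass at most $\beta$ and size at most $\beta/\lambda\le\beta B$. It is empty when $\ell>1$.

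For $j\notin D$ we have $p_j\le C_0\lambda+\delta_j$, which forces $p_j\lesssim\lambda$ and $\delta_j\lesssim\lambda$. Hence
\[
a_j\ge\frac{v_j^2}{2p_j+\lambda+|v_j|}\ge\frac{\delta_j^2}{2p_j+\lambda+\delta_j}\gtrsim\frac{\delta_j^2}\lambda .
\]
Using this outside $J\cup D$, and (\ref{eq:delta}) on $J\cup D$, we get
\begin{equation}\label{eq:sums}
\sum_{j\notin D}\delta_j^2\lesssim\lambda T+\frac{s\lambda T}{\eta^2B}+s\omega\lambda\lesssim V,\qquad\sum_{j\in D}\delta_j^2\lesssim\lambda T+\omega\beta.
\end{equation}

{\em Step 3: the bright pixels.} Condition on the first two steps and assume $\cE_2$. Only the pixels of $D$ are updated, so we may suppose that $\ell=1$. Decompose the error of an updated coordinate $j$ as in (\ref{eq:decomp}). The signs are independent, and another pixel shares the bucket of $j$ with probability $1/(dB)$. The mean squared error is therefore at most
\[
\frac{3p_j}I+\frac{\|\delta\|_2^2+3/I}{dB}.
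\]
By (\ref{eq:sums}), $|D|\le\beta B$ and $\omega/d=1/I$, the sum of these errors over $D$ is $O(V+\beta/I)$.

Projection onto $\Delta$ cannot increase the distance to $p$, and it ensures that $R\le2$ always. Thus
\[
\E R(f^*,\hf)\lesssim\E[V\mathbf 1_{\cE_1}]+\beta/I+\prob[\cE_1^c]+\prob[\cE_2^c],
\]
and (\ref{eq:EV}) completes the proof.
\end{IEEEproof}

\section{Risk bounds for compressible signals}\label{sec:rates}

Let $W$ be an orthogonal matrix whose columns form the sparsifying basis. From now on we fix $\gamma\ge3$, assume $I\le m^\gamma$, and allow constants to depend on $\gamma$. Put $\varepsilon\deq m^{-\gamma-1}$. By the usual volume argument, any set of $k$-sparse vectors in the unit ball of $\reals^m$ contains an $\varepsilon$-net of itself with at most $(3m/\varepsilon)^k$ points.

We begin with the weak-$\ell_q$ signals studied in \cite{WR}.

\begin{cor}\label{cor:weak}
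Let $0<q<2$ and $\alpha\deq1/q-1/2$. Suppose that the $j$th largest entry of $|W^\top p|$ is at most $\rho j^{-1/q}$ for every $j$. If $C\log m\le N\le I$ with $C$ large enough, then
\[
\E R(f^*,\hf)\lesssim\left(\frac{\log^2m}{NI}\right)^{\frac{2\alpha}{2\alpha+1}}+\left(\frac{\log m}N\right)^{2\alpha}+\frac\beta I .
\]
The constant depends also on $q$ and $\rho$, but the matrix and the estimator do not.
\end{cor}

\begin{IEEEproof}
For each $k$, take a net of all $k$-sparse vectors in the unit ball, multiply by $W$, and project onto $\Delta$. Give each resulting point the penalty $k\log(6m/\varepsilon)$, using the least $k$ for which it occurs. Then (\ref{eq:kraft}) holds. The best $k$-term approximation of $p$ has squared error $O(k^{-2\alpha})$, so (\ref{eq:new}) gives
\[
\E R(f^*,\hf)\lesssim\min_{1\le k\le cN/\log m}\left[k^{-2\alpha}+\frac{k\log^2m}{NI}\right]+\frac\beta I.
\]
Take for $k$ the integer part of the smaller of $(NI/\log^2m)^{1/(2\alpha+1)}$ and $cN/\log m$.
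\end{IEEEproof}

The corresponding noise term is $N(\log m/I)^{2\alpha/(2\alpha+1)}$ in \cite{WR,RWHM}, and $(\log m/I)^{2\alpha/(2\alpha+1)}$ in \cite{LR}. Suppose that no pixel is more than $m/N$ times brighter than the average. Then $\beta=0$, and the gain over \cite{LR} in this term equals that of collecting $N/\log m$ times as many photons.

We now ask what the best feasible matrix can achieve. As in \cite{JRW}, let the first column of $W$ be constant, and let $\cF_k$ be the set of $p\in\Delta$ with at most $k$ other nonzero coefficients. The signals without bright pixels form the subclass
\[
\cF_k^\flat\deq\{p\in\cF_k:\ \|p\|_\infty\le1/(N\log N)\}.
\]
Define
\[
\cM(\cF)\deq\inf_{A,\hf}\ \sup_{p\in\cF}\ \E R(Ip,\hf).
\]
The infimum runs over all feasible $N\times m$ matrices, deterministic or random, and over all estimators, which may depend on $A$ and be randomized.

\begin{thm}\label{thm:minimax}
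Suppose that $Ck\log m\le N\le\sqrt m$ with $C$ large enough, and that $m^2\log m\le I\le m^\gamma$. Put $r\deq N/(k\log m)$.
\begin{enumerate}
\item[(a)] If $\max_{i,j}|W_{ij}|\le\sqrt{2/m}$, as for the cosine and Hadamard bases, then
\[
\cM(\cF_k)\asymp\frac{k\log m}{NI}.
\]
A deterministic matrix with one nonzero entry per column attains this rate.
\item[(b)] For every basis,
\[
\cM(\cF_k^\flat)\lesssim\frac{k\log m}{NI}\cdot\frac{\log m}{\log r}.
\]
For the Haar basis the reverse inequality also holds.
\item[(c)] For every basis, $\cM(\cF_k)\lesssim\frac1I\big(1+\frac{k\log^2m}N\big)$. For the Haar basis and $k\ge\log_2m$, we have $\cM(\cF_k)\gtrsim\frac1I\big(1+\frac{k\log^2m}{N\log r}\big)$.
\end{enumerate}
The upper bounds hold in the wider range $N\log N\le I\le m^\gamma$.
\end{thm}

\noindent{\bf Remark 3.} The proof of the lower bound in (a) uses $N$ only as an upper bound for $\sum_i\max_jA_{ij}$. This sum is $O(1)$ for the matrices of \cite{WR,RWHM,JRW,LR}. For them, the same proof gives the lower bound $k\log m/I$ once $I\ge km^2\log m$, in agreement with \cite{JRW}. The change of matrix is therefore necessary.

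\smallskip
\begin{IEEEproof}
{\em Upper bounds.} Let $\Gamma$ be an $\varepsilon$-net of the class in question, contained in that class, with $\log|\Gamma|\le L\asymp k\log m$. Take $\pen\equiv L$. Part (c) follows from Remark 1.

For (b), take $\ell=\frac14\log r>1$ and $d=\lceil(2\gamma+4)(\log m)/\ell\rceil$. Then $\Lambda\asymp\log m$ and $\lambda\asymp d/N\asymp\log m/(N\log r)$. Since $Ne^{-2\ell}=\sqrt r\,k\log m$, we have $\Gamma_*=\Gamma$ when $C$ is large. Since $\lambda/\ell\ge1/(N\log N)$, all of $\cF_k^\flat$ is admissible and $\beta=0$. Theorem~\ref{thm:main} gives the claim.

For (a), send all the light through one block of width $B=\lfloor N/2\rfloor$, and put $\lambda=1/B$. The coefficients of any $g\in\Delta$ have magnitude at most $\sqrt{2/m}$. So every $g\in\cF_k$ has $\|g\|_\infty\le4k/m\le\lambda/2$, where we used $4kN\le m$. For distinct $g,g'\in\Gamma$, the difference $v=g-g'$ has at most $2k$ nonzero coefficients, whence $\|v\|_\infty^2\le(4k/m)\|v\|_2^2\le\|v\|_2^2/B$. Apply Theorem~\ref{thm:spread} with $w_j=v_j^2/(2\lambda)$ and $t=B$. As $2e^{2L-c_1B}<1$, some fixed block satisfies
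\[
\|g-g'\|_2^2\lesssim\lambda H(g,g')\qquad\text{for all }g,g'\in\Gamma.
\]
Run Step 1 of the estimator on this block, with $n=I$ and all of $\Gamma$ as candidates. Given $p\in\cF_k$, choose $g\in\Gamma$ within distance $\varepsilon$. By (\ref{eq:kl}), $IH(p,g)\le\KL(P_p\|P_g)\le Im\varepsilon^2/\lambda\le1$. By (\ref{eq:LB}), $\E H(p,\hg)\lesssim L/I$. Since $\sqrt H$ obeys the triangle inequality,
\[
\E\|p-\hg\|_2^2\lesssim\varepsilon^2+\lambda H(p,g)+\lambda\,\E H(p,\hg)\lesssim\frac L{NI}.
\]

{\em A prior for the lower bounds.} It suffices to bound a Bayes risk for every fixed feasible $A$. Choose $k$ disjoint groups of $G\deq\lfloor m/(2k)\rfloor$ nonconstant basis vectors. Note that $G\ge\sqrt m$ and $m/G\le4k$. Independently for each group $i$, let $\xi_i$ be a uniformly chosen vector of the group, multiplied by a uniform sign. Put
\[
p=m^{-1}\mathbf 1+v,\qquad v=\zeta\sum_{i=1}^k\xi_i.
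\]
Both amplitudes $\zeta$ used below satisfy $k\zeta^2\le(\log m)/(32I)$. Hence $\|v\|_\infty\le\|v\|_2\le1/(2m)$, and $p\in\cF_k^\flat$.

Write $\MI$ for mutual information. We claim that
\begin{equation}\label{eq:fano}
\MI(\xi;y)\le\tfrac18k\log m\quad\Longrightarrow\quad\text{the Bayes risk is at least }k\zeta^2/8.
\end{equation}
Indeed, independence gives $\sum_i\MI(\xi_i;y)\le\MI(\xi;y)\le\frac k4\log(2G)$. Decode each $\xi_i$ from an estimate of $p$ by the nearest-point rule in the span of group $i$. By Fano's inequality, the average error probability is at least $3/4-\log2/\log(2G)\ge1/4$. Each error costs at least $\zeta^2/2$ in squared distance, which proves (\ref{eq:fano}).

Discard the zero rows of $A$, and put $\mu_i\deq m^{-1}\sum_jA_{ij}$. Then $\sum_i\mu_i\le1$ and $|(Av)_i|\le\mu_i/2$.

{\em Lower bound in (a).} This is a chi-square contraction argument in the manner of \cite{ACT,BHO}. By Bessel's inequality,
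\[
\E(Av)_i^2\le\frac{\zeta^2}G\sum_jA_{ij}^2\le4k\zeta^2\mu_i\max_jA_{ij}.
\]
Mutual information is at most the mean divergence from any fixed law. Using the law $\Poisson(I\mu)$ and (\ref{eq:kl}),
\[
\MI(\xi;y)\le I\sum_i\frac{\E(Av)_i^2}{\mu_i}\le4k\zeta^2I\sum_i\max_jA_{ij}\le4k\zeta^2NI.
\]
Take $\zeta^2=\log m/(32NI)$ in (\ref{eq:fano}).

{\em Lower bound in (b).} Form the groups from the $m/2$ Haar wavelets at the finest scale. Their supports are disjoint, so $\E|v_j|\le\zeta/G$ and $\E|(Av)_i|\le4k\zeta\mu_i$. The vector with entries $x_i\deq(Av)_i/\sqrt{\mu_i}$ therefore satisfies $\E\|x\|_1\le4k\zeta\sqrt N$.

We quantize $x$, as in entropy estimates for $\ell_1$ balls \cite{Sch}. Let $0<\nu\le N$ and $\tau\deq4k\zeta\sqrt N/\nu$. Round each entry of $x/\tau$ toward zero to get an integer vector $Z$, so that $\E\|Z\|_1\le\nu$. Put $\varrho\deq\nu/(2N)$, and compare the law of $Z$ with the product law whose marginals are $\frac{1-\varrho}{1+\varrho}\varrho^{|z|}$. This bounds the entropy of $Z$ by
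\[
\nu\log\frac1\varrho+N\log\frac{1+\varrho}{1-\varrho}\le\nu\log\frac{2e^2N}\nu .
\]
Given $Z$, compare the law of $y$ with the Poisson law of means $I(\mu_i+\tau\sqrt{\mu_i}Z_i)\ge I\mu_i/2$. By (\ref{eq:kl}) and $|x_i-\tau Z_i|\le\min(\tau,|x_i|)$,
\[
\MI(\xi;y\mid Z)\le2I\,\E\|x-\tau Z\|_2^2\le2I\tau\,\E\|x\|_1 .
\]
The chain rule now gives
\[
\MI(\xi;y)\le\nu\log\frac{2e^2N}\nu+\frac{32k^2\zeta^2NI}\nu .
\]
Take $\nu=ck\log m/\log r$. The first term is at most $c(2+\log(2e^2/c))k\log m$, which is below $\frac1{16}k\log m$ for a small absolute constant $c$. The second equals $\frac1{16}k\log m$ when $\zeta^2=\nu\log m/(512kNI)$. By (\ref{eq:fano}), the risk is at least $\nu\log m/(4096NI)$, as required.

{\em Lower bound in (c).} In view of (b), only the term $1/I$ remains. Let $t=1/(4\sqrt I)$. The signals $(\frac12+t,\frac12-t,0,\dots,0)$ and $(\frac12,\frac12,0,\dots,0)$ have at most $\log_2m$ nonzero wavelet coefficients. By (\ref{eq:kl}), the divergence between their observation laws is at most
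\[
2It^2\sum_i\frac{(A_{i1}-A_{i2})^2}{A_{i1}+A_{i2}}\le4It^2=\frac14,
\]
with $0/0$ read as zero. Le Cam's two-point bound \cite[Ch.~2]{Tsy} gives a risk of order at least $t^2\asymp1/I$.
\end{IEEEproof}

\section{Conclusion}

At a fixed photon budget, more detectors can reduce the risk of Poisson compressed sensing. With a sparse feasible matrix, the price of model complexity falls like $(\log m)/N$, for any candidate set and any Kraft penalty. For sparse signals at high intensity, Theorem~\ref{thm:minimax} gives the best rate over all feasible matrices in the cosine and Hadamard bases, and in the Haar basis when there are no bright pixels. When bright pixels are allowed, the Haar bounds match for $N\asymp k\log m$ and for $N\gtrsim k\log^2m$. Between these ranges they differ by a factor $O(\log\log m)$.

The gain requires optics that route light to the detectors. A mask applied to $N$ equal successive exposures has entries at most $1/N$, and so falls under Remark 3. As in \cite{WR}, the likelihood step searches over the candidate set, and we make no claim about its computational cost. Whether a convex program attains the same rates is left open.

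\end{document}
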